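# Ginzburg-Landau Coefficients and Sharp Bounds on the Upper Critical Field of Odd-Gap Superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ginzburg-Landau expansion and the upper critical field are obtained for a superconductor whose gap is odd in $k-k_F$, with a general pairing kernel and nonmagnetic impurities. The quartic coefficient is always positive, and no uniform odd-gap state exists above $T_c$. Superconductivity nucleates in the lowest Landau level at all temperatures and scattering rates. For a wide class of interactions we prove that $v_F^2H_{c2}(T)/[\phi_0(T_c^2-T^2)]$ lies between $12/\pi$ and $8$, whatever the coupling, disorder and temperature. The slope of $H_{c2}$ at $T_c$ lies between $24/\pi$ and $4\pi$ in units of $\phi_0T_c/v_F^2$. None of these four constants can be improved.

## 1. Introduction

Mila and Abrahams [1] showed that the BCS equation admits gaps that are odd in $\xi=v_F(k-k_F)$. Such a gap vanishes on the whole Fermi surface and is unaffected by point-like repulsion, but nonmagnetic impurities suppress it quickly [2,3]. Kuchinskii, Posazhennikova and Sadovskii [4] derived the Ginzburg-Landau (GL) expansion for one separable interaction. They observed that the impurity ladder vanishes, and found numerically that disorder drives the slope of $H_{c2}$ to zero. As far as we know, theirs remains the fullest treatment. It does not settle which conclusions depend on the chosen interaction, and it gives the quartic coefficient only for the clean system. Its equation for $H_{c2}(T)$ is exact only to first order in the field.

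Later studies of the slope concerned gaps that vary along the Fermi surface [5–7]. For these, a slope proportional to $T_c$ is known near the critical disorder [8], as in the Abrikosov-Gor'kov theory [9]. The Helfand-Werthamer theory [10] of the full curve assumes an energy-independent gap. It has been extended to finite-range forces [11] and justified rigorously for clean systems in weak fields [12]. These works do not bound the curve uniformly in the interaction and the disorder.

Our aim is to treat the odd-gap problem for a general kernel. The main result is that every *regular* interaction, as defined below, obeys

$$
\frac{12}{\pi}\,\frac{\phi_0(T_c^2-T^2)}{v_F^2}\;\le\;H_{c2}(T)\;\le\;8\,\frac{\phi_0(T_c^2-T^2)}{v_F^2},\qquad 0\le T\le T_c. \tag{1}
$$

Here $T_c$ is the actual transition temperature of the impure sample, $\phi_0=\pi c/e$, and $\hbar=k_B=1$.

We keep the physical assumptions of Ref. [4]. The Fermi surface is spherical, the density of states $N(0)$ is constant, and point impurities scatter in the Born approximation at a rate $\gamma$. The field acts quasiclassically on the orbital motion only. The repulsion is assumed to suppress even pairing, so only odd gaps are considered.

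Let the interaction be real and satisfy $V(\xi,\xi')=V(\xi',\xi)=V(-\xi,-\xi')$. An odd gap feels only the part

$$
G(\xi,\xi')=\tfrac12N(0)\,[V(\xi,-\xi')-V(\xi,\xi')],\qquad \xi,\xi'>0. \tag{2}
$$

We assume that $G$ vanishes beyond a cutoff $\omega_c$ and that $|G|\le{\rm const}\,|\xi-\xi'|^{-\alpha}$ with $\alpha<1$. It is then a compact operator with bounded eigenfunctions. A uniform state satisfies [3]

$$
\Delta(\xi)=4T\sum_{\omega>0}\int_0^{\omega_c}d\xi'\,\frac{G(\xi,\xi')\Delta(\xi')}{\tilde\omega^2+\xi'^2+|\Delta(\xi')|^2}, \tag{3}
$$

$$
\tilde\omega=\omega+\frac{\gamma}{\pi}\int_{-\infty}^{\infty}\frac{\tilde\omega\,d\xi}{\tilde\omega^2+\xi^2+|\Delta(\xi)|^2}, \tag{4}
$$

where $\omega=(2n+1)\pi T$ and $\tilde\omega>0$.

Let $\mathcal C$ be the set of functions $\Delta$ for which $\Delta(\xi)/\xi$ is non-negative and non-increasing at $\xi>0$. We call the interaction **regular** if $G\ge0$ and $G$ maps $\mathcal C$ into itself. This holds for a separable kernel $g\,\eta(\xi)\eta(\xi')$ with $g>0$ and $\eta\in\mathcal C$. It also holds for any attraction $-f(|\xi-\xi'|)$ acting at $|\xi|,|\xi'|<\omega_c$, provided $f(r)$ is continuous and $-f'(r)/r$ is non-negative and non-increasing for $0<r<2\omega_c$ (Appendix A).

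Gaussian, Lorentzian and exponential attractions of any width are therefore regular. So is the power law $|\xi-\xi'|^{-2/3}$ of Ref. [1], taken without a separate cutoff on $\xi-\xi'$. The cosine attraction of Refs. [2–4] is regular with or without its cutoff on $\xi-\xi'$. Without that cutoff it gives the kernel solved in those papers,

$$
G=g\sin\frac{\pi\xi}{2\omega_c}\,\sin\frac{\pi\xi'}{2\omega_c}, \tag{5}
$$

which superconducts for $g>g_c\approx1.213$. We call (5) the sine model. Below, regularity is assumed only where stated.

## 2. Ginzburg-Landau Expansion

A pair with momentum $\mathbf q$ has the Doppler shift $\theta=\mathbf v\cdot\mathbf q/2$. The product of its two averaged Green's functions is $[\xi^2+(\Omega+i\theta)^2]^{-1}$, where $\Omega=\omega+\gamma$ and $\omega>0$. This is even in $\xi$, so the impurity ladder vanishes for every odd gap, as noticed in Ref. [4]. The linearized equation is

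$$
\Delta(\xi)=\int_0^{\omega_c}\frac{d\xi'}{\xi'}G(\xi,\xi')P(\xi')\Delta(\xi'),\qquad
P(\xi)=4T\xi\sum_{\omega>0}{\rm Re}\left\langle\frac1{\xi^2+(\Omega+i\theta)^2}\right\rangle, \tag{6}
$$

with the average taken over the Fermi surface. The normal state is unstable when the largest eigenvalue

$$
\Lambda[P]=\sup_u\frac{\iint u(\xi)G(\xi,\xi')u(\xi')\,d\xi\,d\xi'}{\int \xi\,u^2(\xi)/P(\xi)\,d\xi} \tag{7}
$$

exceeds unity. If $\Lambda$ is positive, a pointwise increase of $P$ increases it.

Using $(\xi^2+z^2)^{-1}=\xi^{-1}\int_0^\infty e^{-zt}\sin\xi t\,dt$ and summing over $\omega$, we find

$$
P(\xi)=\frac2\pi\int_0^\infty dt\,\frac{\sin\xi t}{t}\,\frac{\pi Tt}{\sinh\pi Tt}\,e^{-\gamma t}\,\langle\cos\theta t\rangle. \tag{8}
$$

The last three factors are characteristic functions. Hence $P(\xi)$ is the probability that a sum of three independent random energies lies in $(-\xi,\xi)$. One is thermal, with density $[4T\cosh^2(z/2T)]^{-1}$, one is Lorentzian, and the third is $\theta$.

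The first two distributions are known to be mixtures of Gaussians [13]:

$$
\frac{\pi t}{\sinh\pi t}=\prod_{k\ge1}\frac{1}{1+t^2/k^2}=\mathbb E\,e^{-Xt^2/2},\qquad e^{-|t|}=\mathbb E\,e^{-Yt^2/2}. \tag{9}
$$

Here $\mathbb E$ denotes expectation. The variable $X=\sum_k2E_k/k^2$ is built from independent exponential variables $E_k$ of unit mean, so $\mathbb EX=\pi^2/3$. The variable $Y$ is the inverse square of an independent standard Gaussian.

To order $q^2$ we may replace $\langle\cos\theta t\rangle$ by $e^{-\sigma^2t^2/2}$, with $\sigma^2=v_F^2q^2/12$. Then

$$
P(\xi)=\mathbb E\,{\rm erf}\frac{\xi}{\sqrt{2D}},\qquad D=T^2X+\gamma^2Y+\sigma^2. \tag{10}
$$

All three pair-breaking agents thus add to a single random variance $D$. It follows at once that $T_c$ is unique and decreases with $\gamma$.

For a gap of shape $\eta(\xi)$ the pair loop is

$$
\Phi=\int_0^\infty\frac{d\xi}{\xi}\eta^2P=\mathbb E\,w(D),\qquad w(D)=\int_0^\infty\frac{d\xi}{\xi}\eta^2\,{\rm erf}\frac{\xi}{\sqrt{2D}}. \tag{11}
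$$

With $m(\xi)=\eta^2/\xi^2$, differentiation gives

$$
-w'(D)=\frac1{\sqrt{2\pi}}\int_0^\infty m(y\sqrt D)\,y^2e^{-y^2/2}\,dy. \tag{12}
$$

So $w$ is decreasing, and it is **convex if $\eta\in\mathcal C$**.

Now let $\eta$ be the real solution of (6) at $T_c$ and $q=0$. In this section we take it to be nondegenerate, as a one-component GL theory requires. For a regular interaction $\eta\in\mathcal C$ (Appendix A). Writing $\Delta=\Psi(\mathbf r)\eta(\xi)$ and $\boldsymbol\Pi=-i\nabla-2e\mathbf A/c$, we have

$$
F_s-F_n=A|\Psi|^2+C|\boldsymbol\Pi\Psi|^2+\tfrac12B|\Psi|^4. \tag{13}
$$

The coefficients, derived in Appendix A, are

$$
A=-N(0)(T-T_c)\,\partial_T\Phi,\qquad C=-\frac{N(0)v_F^2}{12}\,\partial_{\sigma^2}\Phi, \tag{14}
$$

$$
B=2N(0)T_c\sum_{\omega>0}\Big[J_4-\frac{2\gamma\Omega^2}{\pi}J_2^2\Big],\qquad J_k=\int_{-\infty}^\infty\frac{\eta^k\,d\xi}{(\xi^2+\Omega^2)^2}. \tag{15}
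$$

The derivatives are taken at $T=T_c$, $\sigma=0$. Since $H_{c2}=-\phi_0A/2\pi C$ near $T_c$,

$$
\left|\frac{dH_{c2}}{dT}\right|_{T_c}=\frac{6R}{\pi}\frac{\phi_0T_c}{v_F^2},\qquad R=\frac{\partial_T\Phi}{T_c\,\partial_{\sigma^2}\Phi}. \tag{16}
$$

A clean conventional superconductor has $R=4\pi^2/7\zeta(3)$.

### 2.1 The clean superconductor

At $\gamma=\sigma=0$ we have $P=\tanh x$, where $x=\xi/2T$. Since $\partial_{\sigma^2}P=\frac12\partial_\xi^2P$,

$$
-\partial_TP=\frac{x}{T\cosh^2x},\qquad -4T\,\partial_{\sigma^2}P=\frac{\tanh x}{T\cosh^2x}. \tag{17}
$$

Therefore

$$
R=4\,\frac{\int_0^\infty \eta^2\,x\cosh^{-2}x\;d\xi/\xi}{\int_0^\infty \eta^2\tanh x\,\cosh^{-2}x\;d\xi/\xi}\;\ge\;4. \tag{18}
$$

In the sine model, $g\to\infty$ gives $T_c\gg\omega_c$ and $R\to4$. For $g\to g_c$ we have $T_c\ll\omega_c$, only the linear part of $\eta$ matters, and $R\to4(\pi^2/12)/(1/2)=2\pi^2/3$.

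The second limit agrees with Ref. [4], but the first does not. The gradient coefficient of Ref. [4] is what one obtains by continuing the $\xi$ integral past the cutoff. This is harmless for $T_c\ll\omega_c$, but at large $g$ it gives $R\to0$, contrary to (18).

As $g\to g_c$, both $C\to N(0)v_F^2\eta'(0)^2/24$ and $B\to\frac12N(0)\int_0^{\omega_c}\eta^4\xi^{-3}d\xi$ stay finite. The GL parameter then tends to a constant of order $\lambda_L\omega_c/v_F$, where $\lambda_L$ is the London length. Type-II behavior is thus not automatic. By $H_{c2}$ we always mean the bulk nucleation field.

### 2.2 Scattering by nonmagnetic impurities

Continue $P$ to $\xi<0$ as an odd function. The difference of the two expressions in (17) is odd in $\xi$ and positive for $\xi>0$. Switching on $\gamma$ and $\sigma$ convolves it with an even density $p(z)$ that decreases with $|z|$. This preserves its sign, because $p(\xi-\xi')\ge p(\xi+\xi')$ for $\xi,\xi'>0$. Hence, for all $T>0$, $\gamma$ and $\sigma$,

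$$
-\partial_TP(\xi)\;\ge\;-4T\,\partial_{\sigma^2}P(\xi),\qquad \xi>0. \tag{19}
$$

So $R\ge4$ for every interaction and any disorder.

For a regular interaction, $-w'(D)$ is a non-increasing function of $X$ at fixed $Y$. It is therefore negatively correlated with $X$ (Chebyshev's inequality), and

$$
-\partial_T\Phi=2T\,\mathbb E[-Xw'(D)]\le2T\,(\mathbb EX)\,\mathbb E[-w'(D)]=-\frac{2\pi^2T}{3}\,\partial_{\sigma^2}\Phi. \tag{20}
$$

Thus $4\le R\le2\pi^2/3$, that is,

$$
\frac{24}{\pi}\,\frac{\phi_0T_c}{v_F^2}\le\left|\frac{dH_{c2}}{dT}\right|_{T_c}\le4\pi\,\frac{\phi_0T_c}{v_F^2}. \tag{21}
$$

The two limits found in Sec. 2.1 show that both constants are sharp. The upper one is also approached for any kernel when impurities drive $T_c$ to zero. Indeed, for $T\ll\gamma$ the thermal factor in (8) acts like $\sigma^2=\pi^2T^2/3$. This is the familiar strong pair-breaking limit [8,9].

The upper bound does need a hypothesis on the kernel. If $\eta$ vanishes for $\xi<\xi_1$, Eq. (18) gives $R\ge2\xi_1/T_c$, which is unbounded as $T_c\to0$.

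Equation (21) says that the slope divided by $T_c$ is always between $7\zeta(3)/\pi^2\approx0.853$ and $7\zeta(3)/6\approx1.402$ times its clean BCS value. The collapse of the slope found in Ref. [4] therefore occurs for every regular interaction, and it follows $T_c(\gamma)$ to within a factor $\pi^2/6$.

The impurity term in (15) is negative, but it never changes the sign of $B$. The Cauchy-Schwarz inequality gives $J_2^2\le\pi J_4/2\Omega^3$, so

$$
B\ge2N(0)T_c\sum_{\omega>0}\frac{\omega}{\omega+\gamma}\,J_4>0. \tag{22}
$$

A positive $B$ alone would not exclude a jump to a large gap. Appendix A excludes this too: for any kernel and any $\gamma$, **Eqs. (3) and (4) have no nonzero solution at $T\ge T_c$**. For clean BCS systems such a linear criterion is known [14].

## 3. Upper Critical Field

In a field $H$ along $z$, the shift $\theta=\mathbf v\cdot\boldsymbol\Pi/2$ is a self-adjoint operator for each direction of $\mathbf v$. Equation (8) therefore holds as it stands. Rotations of $\boldsymbol\Pi$ about $z$ are generated by the Landau-level number, so the azimuthal average is diagonal in the level index $n$ and in $q_z$. In such a state, at polar angle $\vartheta$, the shift is distributed as

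$$
\theta=\sqrt{2h}\;x\sin\vartheta+\tfrac12v_Fq_z\cos\vartheta,\qquad h=\frac{\pi v_F^2H}{4\phi_0}. \tag{23}
$$

Here $x$ has the density $\psi_n^2(x)$, where $\psi_n$ is the normalized Hermite function.

It is not evident that $n=q_z=0$ goes unstable first, because the integrand of (8) has no fixed sign. In Appendix B we prove that, for every $n$, $b$ and $a>0$,

$$
\int_{b-a}^{b+a}\psi_n^2\,dx\;\le\;\int_{-a}^{a}\psi_0^2\,dx. \tag{24}
$$

At fixed $\theta$, the probability defining $P(\xi)$ is even in $\theta$ and non-increasing in $|\theta|$, since the other two energies sum to a mixture of centered Gaussians. It is thus a positive superposition of indicator functions of centered intervals. Applying (24) at each $\vartheta$ gives $P_{n,q_z}(\xi)\le P_{0,0}(\xi)$ for every $\xi>0$. By (7), **the lowest Landau level determines $H_{c2}$ for every kernel, temperature and scattering rate**.

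In that level $\theta$ is Gaussian at fixed $\vartheta$. The equation for $H_{c2}$ is therefore $\Lambda[P]=1$, with

$$
P(\xi)=\mathbb E\,{\rm erf}\frac{\xi}{\sqrt{2D}},\qquad D=T^2X+\gamma^2Y+h\sin^2\vartheta, \tag{25}
$$

where $\mathbb E$ now includes the angular average. Its root is unique and decreases strictly with $T$ and $\gamma$. For the sine model it reads

$$
1=2gT\int_0^{\omega_c}\frac{d\xi}{\xi}\sin^2\frac{\pi\xi}{2\omega_c}\int_0^\infty dt\,\frac{e^{-\gamma t}\sin\xi t}{\sinh\pi Tt}\int_0^1du\,e^{-h(1-u^2)t^2/2}. \tag{26}
$$

The last integral is the Helfand-Werthamer factor [10]. In Ref. [4], $\boldsymbol\Pi^2$ was replaced by its lowest eigenvalue. This puts $\sin(\sqrt{2h}\,t)/(\sqrt{2h}\,t)$ in place of that integral, and the two agree only to first order in $h$.

To prove (1) we need two comparison rules, established in Appendix A. Let $D_1,D_2$ be random variances, and let $P_1,P_2$ be the corresponding functions $P$.

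**(i)** If the interaction is regular and $\mathbb E\,w(D_1)\ge\mathbb E\,w(D_2)$ for all $\eta\in\mathcal C$, then $\Lambda[P_1]\ge\Lambda[P_2]$.

**(ii)** If $\int_0^a\xi\,(P_1-P_2)\,d\xi\ge0$ for all $a>0$, then $\mathbb E\,w(D_0+D_1)\ge\mathbb E\,w(D_0+D_2)$ for all $\eta\in\mathcal C$ and any independent $D_0\ge0$.

Put

$$
\tau^2=T_c^2-T^2,\qquad D_0=T^2X+\gamma^2Y,\qquad D_c=T_c^2X+\gamma^2Y.
$$

The variance $D_c$ describes the zero-field transition, where $\Lambda=1$.

*Lower bound.* Follow the function (10) along the path $\sigma^2=2(T_c^2-T^2)$. By (19),

$$
\frac{dP}{dT}=\partial_TP-4T\,\partial_{\sigma^2}P\le0.
$$

So the variance $D_0+2\tau^2$ gives a pointwise larger $P$ than $D_c$ does. Since $\sin^2\vartheta\le1$, we have $\Lambda\ge1$ at $h=2\tau^2$. Thus, for every interaction,

$$
H_{c2}(T)\ge\frac8\pi\,\frac{\phi_0(T_c^2-T^2)}{v_F^2}. \tag{27}
$$

For $\eta\in\mathcal C$, Jensen's inequality and $\langle\sin^2\vartheta\rangle=2/3$ give more:

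$$
\mathbb E\,w(D_0+3\tau^2\sin^2\vartheta)\ge\mathbb E\,w(D_0+2\tau^2)\ge\mathbb E\,w(D_c). \tag{28}
$$

By rule (i), a regular interaction has $h_{c2}\ge3\tau^2$. This is the left side of (1).

*Upper bound.* Let $X'$ be an independent copy of $X$. Then $T^2X+\tau^2X'$ is a convex combination of $T_c^2X$ and $T_c^2X'$. For $\eta\in\mathcal C$, convexity of $w$ gives

$$
\mathbb E\,w(D_c)\ge\mathbb E\,w(D_0+\tau^2X'). \tag{29}
$$

It remains to compare $D_1=\tau^2X'$ with $D_2=h\sin^2\vartheta$. The first gives $P_1=\tanh(\xi/2\tau)$.

For the second, $\theta$ is the projection of a planar Gaussian vector on a random direction in space. The length $r$ of this vector has the density $(r/h)e^{-r^2/2h}$, and its projection is uniform on $(-r,r)$. Hence $\theta$ has the density

$$
p(\theta)=\sqrt{\frac{\pi}{8h}}\;{\rm erfc}\frac{|\theta|}{\sqrt{2h}}. \tag{30}
$$

Choose $h=2\pi\tau^2$, so that the two densities agree at the origin. Then

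$$
P_1-P_2=F\Big(\frac{\xi}{2\tau}\Big),\qquad F(x)=\int_0^x\Big[\frac1{\cosh^2y}-{\rm erfc}\frac{y}{\sqrt\pi}\Big]dy. \tag{31}
$$

Appendix B shows that $\int_0^axF(x)\,dx>0$ for all $a>0$. Rule (ii) and (29) now give

$$
\mathbb E\,w(D_c)\ge\mathbb E\,w(D_0+2\pi\tau^2\sin^2\vartheta).
$$

By rule (i), $h_{c2}\le2\pi\tau^2$. This completes the proof of (1).

*Sharpness.* Take the clean sine model with $g\to\infty$. Near $T_c$ the lower bound is approached, since $R\to4$. At $T=0$ we have $\sqrt h\gg\omega_c$ by (27), so $P(\xi)\simeq2\xi\,p(0)$ throughout the pairing window. The transition condition becomes $\sqrt{\pi/8h}=1/4T_c$, or $h=2\pi T_c^2$, which is the upper bound.

In the same limit the equation of Ref. [4] gives $h=2T_c^2$, too small by a factor $\pi$. At large $g$ the BCS equations are only formal [3,4], so sharpness here is a statement about these equations.

In the opposite limit, $g\to g_c$ with $\gamma=0$, Eq. (12) shows that $w$ is linear over the relevant range of $D$. Only $\mathbb ED$ then matters, and $H_{c2}\simeq2\pi\phi_0(T_c^2-T^2)/v_F^2$, which lies inside (1).

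The same rules give the best bounds at each separate value of $T/T_c$. Let $h_a$ be the critical field of the clean separable model with $\eta=\xi$ for $\xi<a$ and $\eta=0$ beyond, with the coupling adjusted to the given $T_c$. For $h\le\inf_ah_a$, the hypothesis of (ii) holds with $D_1=T^2X+h\sin^2\vartheta$ and $D_2=T_c^2X$. For $h\ge\sup_ah_a$ it holds with the two exchanged. Adding $\gamma^2Y$ and using (i), we obtain

$$
\inf_ah_a(T)\le h_{c2}(T)\le\sup_ah_a(T) \tag{32}
$$

for every regular interaction and any disorder. The comparison models are themselves regular, so (32) is optimal.

## 4. Conclusion

We have obtained all three GL coefficients and the equation for $H_{c2}(T)$ of an impure odd-gap superconductor with a general pairing kernel. For every such kernel, the zero-field transition is continuous, nucleation occurs in the lowest Landau level, and $H_{c2}$ obeys the lower bound (27).

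For regular interactions, $T_c$ and $v_F$ alone fix the whole curve $H_{c2}(T)$ to within a factor $2\pi/3$, and its initial slope to within a factor $\pi^2/6$. The qualitative criterion of Ref. [4] thereby becomes a test with no adjustable parameters. An orbital critical field outside the range (1) rules out regular odd-gap pairing in an isotropic band, whatever the impurity content. A dirty conventional superconductor exceeds this range by a factor of order $\gamma/T_c$.

These results rest on the particle-hole symmetry of the interaction and on the other assumptions listed in the Introduction. We have not determined whether the constant $8/\pi$ in (27) can be raised to $12/\pi$ for kernels that are not regular.

## Appendix A

**GL coefficients.** Write the gap equation as $\Delta=Gu$, where $u$ is the anomalous Green's function summed over frequencies. Let $\rho_c$ be the value of $P/\xi$ at $T_c$ and $q=0$, so that $\eta=G\rho_c\eta$. Multiplying $\Delta=Gu$ by $\rho_c\eta$ and using the symmetry of $G$ gives

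$$
\int_0^{\omega_c}\eta\,(u-\rho_c\Delta)\,d\xi=0. \tag{A1}
$$

The bracket vanishes at leading order, so we may insert $\Delta=\Psi\eta$. Corrections to the shape of the gap enter only at higher order. The terms linear in $\Psi$ are

$$
\big[(T-T_c)\,\partial_T\Phi+\tfrac1{12}v_F^2\,\partial_{\sigma^2}\Phi\;\boldsymbol\Pi^2\big]\Psi.
$$

For the cubic term, Eq. (4) gives $\tilde\omega=\Omega-(\gamma\Omega/\pi)J_2|\Psi|^2+O(|\Psi|^4)$. The denominator in (3) is then

$$
\xi^2+\Omega^2+|\Psi|^2\big(\eta^2-2\gamma\Omega^2J_2/\pi\big)+O(|\Psi|^4).
$$

Its expansion contributes $-2T_c\sum_{\omega>0}[J_4-2\gamma\Omega^2J_2^2/\pi]\,|\Psi|^2\Psi$ to (A1). Multiplying by $-N(0)$, we obtain $A\Psi+C\boldsymbol\Pi^2\Psi+B|\Psi|^2\Psi=0$, with the coefficients (14) and (15).

**Absence of solutions above $T_c$.** Let $\Delta\ne0$ solve (3) and (4). For each $\omega>0$ put

$$
Q_0=\tilde\omega^2+\xi^2,\qquad Q=Q_0+|\Delta|^2,\qquad Q_\Omega=\Omega^2+\xi^2,\qquad y=|\Delta|^2/Q.
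$$

Since $1/Q=(1-y)/Q_0$, Eq. (4) becomes

$$
\Omega-\tilde\omega=\frac{\gamma\tilde\omega}{\pi}I,\qquad I=\int\frac{y}{Q_0}\,d\xi>0,
$$

with integrals over the whole line. We use the Cauchy-Schwarz inequality, the identity $\int d\xi/(Q_0Q_\Omega)=\pi/[\tilde\omega\Omega(\Omega+\tilde\omega)]$, and $\Omega>\gamma$:

$$
\int y^2\frac{Q_\Omega}{Q_0}d\xi\ge\frac{\tilde\omega\Omega(\Omega+\tilde\omega)}{\pi}I^2>(\Omega^2-\tilde\omega^2)I=\int y\,\frac{Q_\Omega-Q_0}{Q_0}\,d\xi.
$$

In terms of $F_\omega=\Delta/Q$ this rearranges to

$$
\int Q_\Omega|F_\omega|^2d\xi<\int F_\omega^*\Delta\,d\xi. \tag{A2}
$$

Both integrands are even, so (A2) also holds on the half-line.

Now $u=4T\sum_{\omega>0}F_\omega$ and $P/\xi=4T\sum_{\omega>0}Q_\Omega^{-1}$. The Cauchy-Schwarz inequality for the sum gives $\xi|u|^2/P\le4T\sum_{\omega>0}Q_\Omega|F_\omega|^2$. Summing (A2) then yields

$$
\int\frac{\xi|u|^2}{P}\,d\xi<\int u^*\Delta\,d\xi=\int u^*Gu\,d\xi.
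$$

By (7), $\Lambda>1$, and so $T<T_c$.

**Regular kernels.** For radial functions $m,k$ in three dimensions,

$$
r\,(m*k)(r)=\int_{-\infty}^\infty r'm(|r'|)\,f(|r-r'|)\,dr',\qquad f(r)=2\pi\int_r^\infty s\,k(s)\,ds. \tag{A3}
$$

If $m$ and $k$ are non-negative and non-increasing, so is $m*k$. To see this, write each as a superposition of indicator functions of balls, and note that the overlap of two balls decreases as their centers separate.

For an attraction $-f$ we have $G=\frac12N(0)[f(|\xi-\xi'|)-f(\xi+\xi')]\ge0$. Adding a constant to $f$ does not change $G$, so we may set $f=0$ for $r\ge2\omega_c$. Apply (A3) with $m=u/\xi$ and $k=-f'/2\pi r$. It shows that $u\in\mathcal C$ implies $Gu\in\mathcal C$, which is the criterion stated in the Introduction.

Next we show that a regular kernel has a leading eigenfunction in $\mathcal C$. The weight $\rho=P/\xi$ is non-increasing because ${\rm erf}$ is concave at positive argument. In all our applications it is also bounded above and away from zero on $(0,\omega_c)$. Hence $G\rho$ maps $\mathcal C$ into itself.

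The compact symmetric operator $S=\sqrt\rho\,G\sqrt\rho$ has a non-negative kernel. Its norm is therefore $\Lambda$, and it has a non-negative eigenfunction with this eigenvalue. The iterates $[(1+S/\Lambda)/2]^n\sqrt\rho\,\xi$ converge to the projection of $\sqrt\rho\,\xi$ on the leading eigenspace. This projection is nonzero because $\sqrt\rho\,\xi>0$. Each iterate is $\sqrt\rho$ times an element of the closed convex cone $\mathcal C$, and hence so is the limit.

**Rule (i).** Set $P_s=sP_1+(1-s)P_2$. By (7), $\Lambda[P_s]$ is Lipschitz in $s$. Let $\Delta_s\in\mathcal C$ be a leading eigenfunction. The quotient in (7), with $u=P_s\Delta_s/\xi$ held fixed, touches $\Lambda$ from below at $s$. So wherever the derivative exists,

$$
\frac{d\ln\Lambda}{ds}=\frac{\int\Delta_s^2(P_1-P_2)\,d\xi/\xi}{\int\Delta_s^2P_s\,d\xi/\xi}\ge0.
$$

Integrating over $s$ proves the rule.

**Rule (ii).** Equation (11) can be written as

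$$
w(D)=\frac1{4\pi}\int d^3r\;m(r)\,\frac{{\rm erf}(r/\sqrt{2D})}{r}.
$$

The last factor is the Coulomb potential of a normalized Gaussian cloud with variance $D$ along each axis. Adding $D_0$ to $D$ is therefore the same as convolving $m$ with a Gaussian of variance $D_0$. For $\eta\in\mathcal C$, the resulting function $m_0$ is non-negative and non-increasing, so it is a positive superposition of unit steps supported on $r<a$. Consequently, at fixed $D_0$,

$$
\mathbb E\,w(D_0+D_1)-\mathbb E\,w(D_0+D_2)=\int_0^\infty m_0\,\xi\,(P_1-P_2)\,d\xi\ge0.
$$

Averaging over $D_0$ proves the rule.

## Appendix B

**Proof of (24).** The case $n=0$ is clear. For $n\ge1$ we use, with $\nu=\sqrt{2n}$,

$$
\psi_n'=\nu\psi_{n-1}-x\psi_n,\qquad\psi_{n-1}'=x\psi_{n-1}-\nu\psi_n. \tag{B1}
$$

*Long intervals, $a^2\ge1/2$.* Let $t_n=\int_a^\infty\psi_n^2\,dx$. Equation (B1) gives $(\psi_n\psi_{n-1})'=\nu(\psi_{n-1}^2-\psi_n^2)$, so

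$$
t_n-t_{n-1}=\psi_n(a)\psi_{n-1}(a)/\nu.
$$

Combining two consecutive such relations with $2x\psi_{n-1}=\sqrt{2n}\,\psi_n+\sqrt{2n-2}\,\psi_{n-2}$, we find

$$
n\,t_n=t_{n-1}+(n-1)\,t_{n-2}+a\,\psi_{n-1}^2(a),\qquad n\ge2. \tag{B2}
$$

Thus $t_n\ge\min(t_{n-1},t_{n-2})$. The first two cases are

$$
t_1=t_0+a\psi_0^2(a),\qquad t_2=t_0+a\big(a^2+\tfrac12\big)\psi_0^2(a).
$$

Since $t_0\le\psi_0^2(a)/2a$, we have $t_2\ge t_1\ge2t_0$ when $a^2\ge1/2$. By induction $t_n\ge2t_0$ for all $n\ge1$.

An interval of length $2a$ misses at least one of the half-lines $x>a$ and $x<-a$. Its weight is therefore at most $1-t_n\le1-2t_0={\rm erf}\,a$, as required.

*Short intervals, $a^2\le1/2$.* We need the fact, due to Szász [15], that $\max\psi_n^2$ does not increase with $n$. For completeness we include a proof. By (B1), for $|x|<\nu$,

$$
M(x)\equiv\psi_n^2+\frac{\psi_n'^2}{\nu^2-x^2}=\psi_{n-1}^2+\frac{\psi_{n-1}'^2}{\nu^2-x^2},\qquad M'=\frac{2\nu\,\psi_n'\psi_{n-1}'}{(\nu^2-x^2)^2}.
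$$

Let $\psi_n^2$ attain its maximum at $x_*\ge0$. There $\nu\psi_{n-1}=x_*\psi_n$, which settles the case $x_*\ge\nu$.

If $x_*<\nu$, both $\psi_n''$ and $\psi_{n-1}'$ have the sign opposite to $\psi_n$ at $x_*$. Hence $M'<0$ just to the left of $x_*$. Let $x_1<x_*$ be the nearest zero of $\psi_n'\psi_{n-1}'$. It exceeds $-\nu$, because $\psi_{n-1}^2$ has a maximum in $[-\sqrt{2n-1},0]$. Then $M(x_1)>M(x_*)=\max\psi_n^2$. But $M(x_1)$ equals either $\psi_n^2(x_1)$ or $\psi_{n-1}^2(x_1)$, and only the second is possible. This proves the fact.

It follows that $\psi_n^2\le\max\psi_1^2=2/(e\sqrt\pi)$ for $n\ge1$. Since $2/e<5/6\le1-a^2/3$, the weight of the interval is at most

$$
\frac{2a}{\sqrt\pi}\cdot\frac2e<\frac{2a}{\sqrt\pi}\Big(1-\frac{a^2}{3}\Big)\le{\rm erf}\,a.
$$

**The integral of the function (31).** We have

$$
F''(x)=\frac2\pi e^{-x^2/\pi}-\frac{2\sinh x}{\cosh^3x}.
$$

Its positive zeros are those of $L(x)=\ln(\pi\sinh x/\cosh^3x)+x^2/\pi$. The function

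$$
L''=\frac2\pi-\frac1{\sinh^2x}-\frac3{\cosh^2x}
$$

is strictly increasing. By Rolle's theorem, $F''$ has at most three positive zeros.

Both $F'$ and $F$ vanish at $0$ and at $\infty$. So $F'$ has at most two positive zeros, and $F$ has at most one. Since $F''(0)>0$, the function $F$ starts out positive. Therefore $\int_0^axF\,dx$ first increases from zero, and afterwards can only decrease toward its limit

$$
\int_0^\infty xF\,dx=-\frac12\int_0^\infty x^2F'\,dx=\frac12\Big(\frac\pi3-\frac{\pi^2}{12}\Big)>0.
$$

It is thus positive for every $a>0$.
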